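\documentclass[11pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the predator-prey reduction for monotone delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'opez-Nieto has shown that, if $\partial_2 f$ never vanishes, the periodic orbits of $\dot x(t)=rf(x(t),x(t-1))$ form annuli parametrized by time and amplitude as $r$ varies. The pair $(x(t),x(t-1))$ embeds each annulus in the plane, where it follows an integrable predator-prey system, and two images overlap only if the annuli differ by a rescaling of time. We prove all of these statements from one elementary lemma on the signs of a function on a two-dimensional torus. For the difference of two periodic solutions, the lemma gives uniqueness. For the variational equation, it gives the hypothesis of the inverse function theorem and the predator-prey inequality. The proof needs no Floquet theory, center manifolds, bifurcation theory, or Poincar\'e--Bendixson theorem for delay equations, and it covers $C^1$ nonlinearities.
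\end{abstract}

\tableofcontents

\section{Introduction}

A population that responds to crowding with a time lag may overshoot its equilibrium again and again. The classical model is Hutchinson's equation $\dot N(t)=rN(t)(1-N(t-1))$; see \cite{Hut}. In the variable $x=\log N$, it is the case $f(u,v)=1-\exp v$ of the delay differential equation (DDE)
\begin{equation}\label{dde}
  \dot x(t)=rf(x(t),x(t-1)),\qquad r\in\R\setminus\{0\}.
\end{equation}
Our standing assumption is \emph{monotone delayed feedback}: $f\in C^k(\R^2,\R)$ with $k\ge1$, and $\partial_2f$ has no zeros. Hence $\partial_2 f$ has one sign on all of $\R^2$. The substitution $x(t)=\xi(rt)$ turns \eqref{dde} into
\begin{equation}\label{dde2}
  \dot\xi(s)=f(\xi(s),\xi(s-r)),
\end{equation}
so we call $r$ the \emph{delay}, whatever its sign. Periodic solutions are always understood to be nonconstant and defined on $\R$. The \emph{amplitude} of a periodic solution is its maximum. We write $C:=C^0([-1,0],\R)$, $x_t(\vartheta):=x(t+\vartheta)$ for $\vartheta\in[-1,0]$, and
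\[
  P:C\to\R^2,\qquad P\varphi:=(\varphi(0),\varphi(-1)).
\]

Kaplan and Yorke \cite{KY} obtained periodic solutions of certain symmetric DDEs from an ordinary differential equation (ODE) for $Px_t$; see \cite{LN20} for the converse under monotone feedback. Without any symmetry, Mallet-Paret and Sell \cite{MPSe} proved that $P$ maps the periodic orbits at one fixed delay to pairwise disjoint Jordan curves. L\'opez-Nieto \cite{LN25} discovered that the curves belonging to all delays together are the orbits of a single planar predator-prey system. His four theorems, stated for $k\ge2$, are recalled in Section~\ref{sec:main}.

The proof in \cite{LN25} is the only one known to us. It starts from \cite{MPSe} and from the Floquet theory in \cite{MPN}. Hyperbolic and nonhyperbolic orbits are continued separately, the latter by means of a center manifold and the adjoint equation. Embedding a branch requires a study of crossings and tangencies of Jordan curves, with different arguments for rational and irrational periods. Finally, overlapping branches are compared by following them to a Hopf point.

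Here we replace all of these steps by one lemma. A periodic solution of \eqref{dde2} gives a solution $u_j(s)=\xi(s-jr)$ of the lattice equation $\dot u_j=f(u_j,u_{j+1})$, $j\in\Z$, from which the delay has disappeared. It is noted in \cite{LN25} that this yields disjointness, by \cite{MPSm}, when the solutions are periodic in $j$. In general they are not, but the difference of two of them is still described by a function on a torus. We count its sign changes on average over the torus. The average is constant in time, because time acts by translations, while a degenerate zero would make it drop. So there are no degenerate zeros.

Both parts of this reasoning have precedents. The loss of sign changes at a degenerate zero is the mechanism of Smillie \cite{Smi} and of Mallet-Paret and Smith \cite{MPSm}. The idea of averaging the number of sign changes over an invariant measure, in order to obtain an injective two-dimensional projection, is due to Slijep\v{c}evi\'c. He developed it for elastic chains coupled to both neighbors \cite{Sl13} and for parabolic equations \cite{Sl16}. On a torus we can carry it out with a smoothed sign function and one integration by parts. The further observation that completes the proof is that the variational equation, with varying period and delay, can be placed on a torus as well.

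Section~\ref{sec:main} states the results. Section~\ref{sec:local} states the sign rule and its linearized form, and derives uniqueness and local continuation from them. Section~\ref{sec:proofs} deduces the theorems. The two forms of the sign rule are proved in Sections~\ref{sec:sign} and~\ref{sec:lin}.

\section{Main results}\label{sec:main}

We use the terminology of \cite{LN25}. Set
\[
  \cP:=\{(x_t;r): t\in\R,\ x \text{ is a periodic solution of \eqref{dde} at delay } r\}\subset C\times\R
\]
and $\bar P(\varphi;r):=P\varphi$. A \emph{periodic branch} is a connected component of $\cP$, and $\cC:=\bar P\cP\subset\R^2$ is the \emph{cyclicity set}. The following statements are Theorems 2.1--2.4 and Corollary 2.5 of \cite{LN25}, now for every $k\ge1$.

\begin{theorem}[Branch projection]\label{thm1}
Every periodic branch $\cB$ is a $C^k$-submanifold of $C\times\R$, and $\bar P$ maps it $C^k$-diffeomorphically onto an open set $\cO\subset\R^2$.
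\end{theorem}

The second result provides global coordinates on a branch.

\begin{theorem}[Time-amplitude parametrization]\label{thm2}
The amplitudes occurring on a branch $\cB$ form an open interval $J$. For each $a\in J$, the branch carries exactly one periodic solution $x^a$ with $x^a(0)=\max x^a=a$. Its delay $r(a)$, its minimal period $p(a)$, and the map $(t,a)\mapsto x^a(t)$ are of class $C^k$. Furthermore,
\[
  \beta:\{(t,a): a\in J,\ t\in\R/p(a)\Z\}\to\cB,\qquad \beta(t,a):=(x^a_t;r(a)),
\]
is a $C^k$-diffeomorphism.
\end{theorem}

The third result describes the motion in the plane.

\begin{theorem}[Predator-prey reduction]\label{thm3}
In the notation above, there are $\alpha,g\in C^k(\cO,\R)$ with $\partial_1g\,\partial_2f<0$ on $\cO$ such that, for each $a\in J$, the curve $(u,v)=Px^a_t$ satisfies $\alpha(u,v)=a$ and
\[
  \dot u=r(\alpha(u,v))f(u,v),\qquad \dot v=r(\alpha(u,v))g(u,v).
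\]
\end{theorem}

A periodic solution of \eqref{dde2} remains a solution when a multiple of its period is added to the delay; see for instance \cite{YP}. By the fourth result, nothing else causes projected branches to overlap.

\begin{theorem}[Delay-independent nesting]\label{thm4}
Let $\cB,\hat\cB$ be periodic branches with delay maps $r,\hat r$ and period maps $p,\hat p$. If $\bar P\cB$ meets $\bar P\hat\cB$, then these two sets are equal, and there is an $m\in\Z$ with
\[
  \hat r=(1+mp)r,\qquad \hat p=\frac{p}{|1+mp|}.
\]
\end{theorem}

\begin{corollary}\label{cor}
The functions $\alpha$ and $g$ of all branches are restrictions of two $C^k$-functions on the open set $\cC$, and $\alpha$ is a first integral of
\begin{equation}\label{ode}
  \dot u=f(u,v),\qquad \dot v=g(u,v),\qquad (u,v)\in\cC.
\end{equation}
There are positive $C^k$-functions $r,p$ on $\alpha(\cC)$ such that each solution of \eqref{ode} with $\alpha=a$ has minimal period $p(a)r(a)$ and satisfies $v(s)=u(s-r(a))$.
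\end{corollary}

\begin{example}
For $f(u,v)=-v$, the solutions $\xi(s)=a\cos s$ give $\cC=\R^2\setminus\{0\}$ and $g(u,v)=u$. There is one branch for each $r\in\pi/2+2\pi\Z$. Passing from $r=\pi/2$, $p=4$ to $\hat r=-3\pi/2$, $\hat p=4/3$ involves the factor $1+mp=-3$. This is why we have added an absolute value to the formula for $\hat p$ in \cite{LN25}.
\end{example}

\paragraph{Discussion}
The proof reverses the order of \cite{LN25}. We show first that a point of the plane determines a periodic solution of \eqref{dde2}, and we then use that point as the continuation parameter. Hyperbolicity therefore plays no role. The branches appear only at the end, as the components of $\cP\cong\cC\times\Z$.

Besides basic analysis, we quote two textbook facts. One is the smooth dependence of solutions of a DDE on their data. The other is that a closed orbit of a planar ODE meets a transversal arc at most once.

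\section{Uniqueness and local continuation}\label{sec:local}

Let $\T=(\R/L_1\Z)\times(\R/L_2\Z)$ be a torus with points $\omega=(s,c)$. Given vectors $e,h\in\R^2$ and a function $W$ on $\T$, we write $\partial_eW:=e\cdot\nabla W$ and $W^\pm(\omega):=W(\omega\pm h)$. The following lemma is proved in Section~\ref{sec:sign}.

\begin{lemma}[Sign rule]\label{lem:sign}
Let $W\in C^1(\T,\R)$ satisfy
\begin{equation}\label{torus}
  \partial_eW=AW+BW^-,
\end{equation}
where $A,B\in C^0(\T,\R)$ and $B$ has no zeros. If $W(\omega_0)=0$, then either
\begin{enumerate}
  \item[(i)] $W^+(\omega_0)\,W^-(\omega_0)<0$, or
  \item[(ii)] $W(\omega_0+te-jh)=0$ for all $t\in\R$ and $j\in\Z$.
\end{enumerate}
\end{lemma}

The sign rule compares periodic solutions at unrelated delays directly.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $\xi,\hat\xi$ be periodic solutions of \eqref{dde2} at delays $r,\hat r$. If $(\xi(0),\xi(-r))=(\hat\xi(0),\hat\xi(-\hat r))$, then $\xi=\hat\xi$, and $\hat r-r$ is an integer multiple of the minimal period of $\xi$.
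\end{lemma}

\begin{proof}
Let $L_1,L_2$ be periods of $\xi,\hat\xi$, and put
\[
  W(s,c):=\xi(s)-\hat\xi(c),\qquad e:=(1,1),\qquad h:=(r,\hat r).
\]
Then \eqref{torus} holds, where $A$ and $B$ are the means of $\partial_1f$ and $\partial_2f$ over the segment from $(\hat\xi(c),\hat\xi(c-\hat r))$ to $(\xi(s),\xi(s-r))$. Since $W(0)=W^-(0)=0$, alternative (ii) holds at $\omega_0=0$. For $j=0$ and $j=1$, it reads $\xi(t)=\hat\xi(t)$ and $\xi(t-r)=\hat\xi(t-\hat r)$ for all $t$.
\end{proof}

Thus each $z\in\cC$ determines a function $\xi^z$, of minimal period $T(z)$, and a delay $d(z)$ modulo $T(z)$, such that the periodic solutions of \eqref{dde} with $Px_0=z$ are exactly
\begin{equation}\label{fiber}
  x(t)=\xi^z(rt)\quad\text{at the delays}\quad r\in d(z)+T(z)\Z.
\end{equation}
No such delay is a multiple of $T(z)$, because the scalar ODE $\dot\xi=f(\xi,\xi)$ has no periodic solutions. We fix the representative with $0<d(z)<T(z)$ and define
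\begin{equation}\label{defg}
  \alpha(z):=\max\xi^z,\qquad g(z):=\dot\xi^z(-d(z))=f(x(-1),x(-2)),
\end{equation}
where $x$ is any of the solutions \eqref{fiber}.

Next, we linearize \eqref{dde} along a periodic solution $x$ at delay $r$, with respect to both $x$ and $r$. The result is
\begin{equation}\label{var}
  \dot y(t)=A(t)y(t)+B(t)y(t-1)+\rho\,\dot x(t),
\end{equation}
where $A(t):=r\partial_1f(Px_t)$, $B(t):=r\partial_2f(Px_t)$, and $\rho r$ is the variation of the delay. Let $\tau>0$ be a period of $x$, not necessarily minimal. If its variation is $-\kappa$, then the periodicity condition linearizes to
\begin{equation}\label{varper}
  y(t+\tau)=y(t)+\kappa\,\dot x(t).
\end{equation}
The next lemma is deduced from Lemma~\ref{lem:sign} in Section~\ref{sec:lin}.

\begin{lemma}[Linearized sign rule]\label{lem:lin}
Let $y\in C^1(\R,\R)$ and $\rho,\kappa\in\R$ satisfy \eqref{var} and \eqref{varper} on $\R$. If $y(-1)=0$, then either $y(0)y(-2)<0$, or $y\equiv0$ and $\rho=\kappa=0$.
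\end{lemma}

We recall the standard properties of the semiflow $S(t,\varphi;r):=x_t$ of \eqref{dde}, where $x_0=\varphi$; see \cite[Chapter 2]{HVL}. Its domain is open in $[0,\infty)\times C\times\R$. Its derivatives in $(\varphi,r)$ up to order $k$ exist and are jointly continuous, and the first derivative in the direction $(y_0,\rho r)$ is the segment $y_t$ of the solution of \eqref{var}. For $t\ge1$, the operator $\partial_\varphi S$ is compact, by the Arzel\`a--Ascoli theorem. Finally, $S$ is jointly $C^k$ for $t>k$. Indeed, if $0\le j<k$ and $x(t)$ is $C^j$ in $(t,\varphi,r)$ for $t>j-1$, then \eqref{dde} shows that $\dot x(t)$ is $C^j$ for $t>j$, so that $x(t)$ is $C^{j+1}$ there.

\begin{lemma}[Local continuation]\label{lem:cont}
The set $\cC$ is open. Near each point of $\cC$, there is a $C^k$-function $\tilde r$ with $\tilde r(z)\in d(z)+T(z)\Z$. Moreover, $g$ is $C^k$ and $\partial_1g\,\partial_2f<0$ on $\cC$.
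\end{lemma}

\begin{proof}
Let $z_*=Px_0$, where $x$ is a periodic solution at delay $r_*$, and choose a period $\tau_*>k$ of $x$. The map
\[
  F(\varphi,r,\tau):=\bigl(S(\tau,\varphi;r)-\varphi,\ P\varphi\bigr)\in C\times\R^2
\]
is $C^k$ near $(x_0,r_*,\tau_*)\in C\times\R^2$ and sends this point to $(0,z_*)$. Its derivative there is
\[
  DF\,(y_0,\rho r_*,-\kappa)=\bigl(y_{\tau_*}-y_0-\kappa\dot x_0,\ Py_0\bigr),
\]
where $y$ solves \eqref{var} for $t\ge0$. Since $DF+\mathrm{Id}$ is compact, $DF$ is invertible if it is injective.

Suppose that the right-hand side vanishes. Then $y(t+\tau_*)$ and $y(t)+\kappa\dot x(t)$ solve \eqref{var} with the same initial segment, so \eqref{varper} holds for $t\ge-1$. The formula $y(t):=y(t+n\tau_*)-n\kappa\dot x(t)$, with a large integer $n$, extends $y$ to a $C^1$-solution of \eqref{var} and \eqref{varper} on $\R$. As $y(0)=y(-1)=0$, Lemma~\ref{lem:lin} gives $y\equiv0$ and $\rho=\kappa=0$.

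By the inverse function theorem, $(\tilde\varphi(z),\tilde r(z),\tilde\tau(z)):=F^{-1}(0,z)$ is defined and $C^k$ for $z$ near $z_*$. The solution $\tilde x^z$ with initial segment $\tilde\varphi(z)$ at delay $\tilde r(z)$ has period $\tilde\tau(z)$ and satisfies $P\tilde x^z_0=z$. Its periodic extension to $\R$ is
\[
  \tilde x^z(t)=S\bigl(t+n\tilde\tau(z),\tilde\varphi(z);\tilde r(z)\bigr)(0),\qquad n\text{ large},
\]
which is $C^k$ in $(t,z)$. For $z$ near $z_*$, it is nonconstant and $\tilde r(z)\neq0$. Hence $\cC$ is open, $\tilde r$ is as claimed by \eqref{fiber}, and
\[
  g(z)=f(v,\tilde x^z(-2)),\qquad z=(u,v),
\]
is $C^k$.

Now take $y:=\partial_u\tilde x^z$ at $z=z_*$. It satisfies \eqref{var} and \eqref{varper} with $\rho=\partial_u\tilde r/r_*$ and $\kappa=-\partial_u\tilde\tau$. Also $y(0)=1$ and $y(-1)=0$, so $y(-2)<0$ by Lemma~\ref{lem:lin}. Therefore
\[
  \partial_1g(z_*)=\partial_2f(x(-1),x(-2))\,y(-2)
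\]
is nonzero and has the sign opposite to that of $\partial_2f$.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm4}}\label{sec:proofs}

For $z\in\cC$ and $s\in\R$, put
\begin{equation}\label{flow}
  \Phi(s,z):=\bigl(\xi^z(s),\xi^z(s-d(z))\bigr).
\end{equation}
Translates of $\xi^z$ solve \eqref{dde2} at the same delay. Hence $\Phi(s,z)\in\cC$ and $\xi^{\Phi(s,z)}=\xi^z(s+\cdot)$, and the functions $\alpha,T,d$ are constant along the curve \eqref{flow}. By \eqref{dde2} and \eqref{defg}, this curve solves \eqref{ode}. Thus $\Phi$ is the flow of the $C^k$ vector field $(f,g)$ on $\cC$, and so it is $C^k$. There are no equilibria in $\cC$, and the orbit of $z$ is closed with minimal period $T(z)$.

Since $\partial_2f\ne0$, the nullcline $f^{-1}(0)$ is a $C^k$-graph over an open subset of the $u$-axis. Let $\zeta(a)$ be its point with first coordinate $a$. At a rightmost point of an orbit we have $f=0$. An orbit with $\alpha=a$ therefore has the unique rightmost point $\zeta(a)$. In particular, each $a\in\cA:=\alpha(\cC)$ belongs to exactly one orbit, and we may write $T(a)$ and $d(a)$.

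\begin{lemma}\label{lem:plane}
The set $\cA$ is open, the functions $\alpha,T,d$ are $C^k$, and
\[
  \Gamma:\{(s,a):a\in\cA,\ s\in\R/T(a)\Z\}\to\cC,\qquad\Gamma(s,a):=\Phi(s,\zeta(a)),
\]
is a $C^k$-diffeomorphism.
\end{lemma}

\begin{proof}
Fix $a_*\in\cA$. At $\zeta(a_*)$ the vector field is vertical and nonzero, so a short arc $\Sigma\subset\cC$ of the nullcline around $\zeta(a_*)$ is transversal to the flow. A closed orbit of a planar $C^1$ vector field meets a transversal arc in at most one point \cite[Section 7.3]{Te}. For $a$ near $a_*$, the minimal period $T(\zeta(a))$ is thus the first return time of $\zeta(a)$ to $\Sigma$, which is $C^k$ by the implicit function theorem.

Consequently, as $a\to a_*$, the orbit of $\zeta(a)$ converges to that of $\zeta(a_*)$, and its rightmost point converges to $\zeta(a_*)$. This rightmost point lies on the nullcline. For $a$ near $a_*$ it therefore lies on $\Sigma$ and equals $\zeta(a)$. So $\cA$ is open, and $T(a)$ is $C^k$ on $\cA$.

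The map $\Gamma$ is $C^k$ and bijective. Its derivative $D\Gamma(s,a)=\partial_z\Phi(s,\zeta(a))\,D\Gamma(0,a)$ is invertible by transversality. Hence $\Gamma$ is a $C^k$-diffeomorphism. The second component of $\Gamma^{-1}$ is $\alpha$, so $\alpha$ and $T$ are $C^k$ on $\cC$.

Finally, let $\tilde r$ be as in Lemma~\ref{lem:cont}. The quotient $\tilde r/T$ is continuous and never an integer, so $\lfloor\tilde r/T\rfloor$ is locally constant. Thus $d=\tilde r-\lfloor\tilde r/T\rfloor T$ is $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $m\in\Z$, let $r_m:=d+mT$ and
\[
  \Lambda_m:\cC\to C\times\R,\qquad \Lambda_m(z):=\bigl(\vartheta\mapsto\xi^z(r_m(z)\vartheta);\ r_m(z)\bigr).
\]
This map is $C^k$, because $\xi^z(s)$ is the first component of $\Phi(s,z)$. It is an embedding, because the bounded linear map $\bar P$ is a left inverse. By \eqref{fiber}, $\cP$ is the disjoint union of the sets $\Lambda_m(\cC)$. The index
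\[
  m=\frac{r-d(P\varphi)}{T(P\varphi)}
\]
is continuous in $(\varphi;r)\in\cP$, and hence constant on each branch. By Lemma~\ref{lem:plane}, the components of $\cC$ are the sets $\alpha^{-1}(J)$, where $J$ is a component of $\cA$. The periodic branches are therefore exactly the sets
\begin{equation}\label{branches}
  \cB=\Lambda_m(\cO),\qquad \cO=\alpha^{-1}(J),\qquad m\in\Z,\quad J\text{ a component of }\cA,
\end{equation}
and $\Lambda_m$ is the inverse of $\bar P:\cB\to\cO$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
The amplitudes on the branch \eqref{branches} form the open interval $J$. A solution with $x(0)=\max x=a$ has $Px_0=\zeta(a)$. So the branch carries exactly one such solution, given by
\[
  x^a(t)=\xi^{\zeta(a)}(r(a)t),\qquad r(a)=d(a)+mT(a)\neq0,\qquad p(a)=\frac{T(a)}{|r(a)|}.
\]
These functions are $C^k$, and $\beta(t,a)=\Lambda_m(\Gamma(r(a)t,a))$ is a composition of $C^k$-diffeomorphisms. The curve $Px^a_t=\Phi(r(a)t,\zeta(a))$ lies in $\{\alpha=a\}$ and solves \eqref{ode} with the vector field multiplied by $r(a)$. The inequality $\partial_1g\,\partial_2f<0$ is part of Lemma~\ref{lem:cont}.
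\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} and Corollary \ref{cor}]
By \eqref{branches}, the sets $\bar P\cB$ and $\bar P\hat\cB$ are components of $\cC$. If they meet, then they coincide, and $\hat r-r=nT=n|r|p$ for a fixed $n\in\Z$. The sign of $r$ is constant on $J$. With $m:=n\sgn r$, we get $\hat r=(1+mp)r$ and $\hat p=T/|\hat r|=p/|1+mp|$.

The functions \eqref{defg} are defined on all of $\cC$, so the corollary follows from \eqref{flow} with $r:=d$ and $p:=T/d$.
\end{proof}

\section{Proof of Lemma \ref{lem:sign}}\label{sec:sign}

Replacing $(e,A,B)$ by $(-e,-A,-B)$ if necessary, we assume that $B>0$.

\emph{Step 1: an integral estimate.}
Fix a nondecreasing $\sigma\in C^1(\R,\R)$ that agrees with $\sgn$ outside $(-1,1)$. For $\varepsilon>0$, set
\[
  V:=\sigma(W/\varepsilon),\qquad I_\varepsilon:=(V^++V^-)\,\partial_eV.
\]
We claim that
\begin{equation}\label{L1}
  \int_\T|I_\varepsilon|\to0\qquad\text{as }\varepsilon\to0.
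\end{equation}
Lebesgue measure on $\T$ is translation invariant, so
\[
  \int_\T I_\varepsilon=\int_\T\bigl(V\,\partial_eV^-+V^-\,\partial_eV\bigr)=\int_\T\partial_e(VV^-)=0.
\]
It thus suffices to estimate the negative part of $I_\varepsilon$. By \eqref{torus},
\[
  I_\varepsilon=A\,\sigma'(W/\varepsilon)\,\frac{W}{\varepsilon}\,(V^++V^-)
  +B\,\sigma'(W/\varepsilon)\,\frac{W^-}{\varepsilon}\,(V^++V^-).
\]
The first term vanishes unless $0<|W|<\varepsilon$. The second is nonnegative unless $0<|W^-|<\varepsilon$, since $|V^+|\le1$ everywhere and $V^-=\sgn W^-$ where $|W^-|\ge\varepsilon$. On its exceptional set, each term is bounded in modulus by $2\max\sigma'\cdot\max(|A|+B)$. Both exceptional sets decrease to the empty set as $\varepsilon\to0$, so their measures tend to zero. This proves \eqref{L1}.

\emph{Step 2: the signs near a zero.}
The functions $w_j(t):=W(\omega_0+te-jh)$ satisfy
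\[
  \dot w_j=A_j(t)w_j+B_j(t)w_{j+1},\qquad j\in\Z,
\]
with continuous, uniformly bounded coefficients and $B_j>0$. If $w_j(0)=0$ for all $j$, then Gr\"onwall's inequality for $\sup_j|w_j(t)|$, in both time directions, gives (ii).

Assume from now on that $w_i(0)\ne0$ for some $i$. Since $\T$ is compact, there are integers $q_l\to\infty$ with $q_lh\to0$ in $\T$, and then $w_{i\pm q_l}(0)\neq0$ for large $l$. Hence there are $m<0<n$ with
\[
  w_m(0)\,w_n(0)\ne0\qquad\text{and}\qquad w_j(0)=0\quad\text{for }m<j<n.
\]
Let $\ell:=n-m-1\ge1$ be the length of this block of zeros, and let $\chi:=\sgn(w_m(0)w_n(0))$. Alternative (i) says precisely that $\ell=1$ and $\chi=-1$.

Variation of constants and descending induction on $j$ give
\[
  w_j(t)=(c_j+o(1))\,w_n(0)\,t^{n-j}\quad\text{as }t\to0,\qquad m<j\le n,
\]
where $c_n=1$ and $c_j=B_j(0)c_{j+1}/(n-j)>0$. We can therefore fix $\delta>0$ such that
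\begin{equation}\label{signs}
\begin{gathered}
  w_m\text{ and }w_n\text{ have no zeros in }[-\delta,\delta],\\
  \sgn w_j(\pm\delta)=(\pm1)^{n-j}\sgn w_n(0)\quad\text{for }m<j\le n.
\end{gathered}
\end{equation}
The sum $Z(t):=\sum_{j=m}^{n-1}\sgn(w_j(t)w_{j+1}(t))$ then satisfies $Z(\pm\delta)=\pm\ell+(\pm1)^\ell\chi$, so
\[
  Z(\delta)-Z(-\delta)=2\ell+\bigl(1-(-1)^\ell\bigr)\chi.
\]
This vanishes only if $\ell=1$ and $\chi=-1$. It remains to show that $Z(\delta)=Z(-\delta)$.

\emph{Step 3: the sum does not jump.}
Choose a closed disc $U\subset\T$ around $\omega_0$, so small that the nonzero quantities in \eqref{signs} keep their signs when $\omega_0$ is replaced by any $\omega\in U$. Here we mean $w_m,w_n$ on $[-\delta,\delta]$ and the values $w_j(\pm\delta)$. By compactness, their moduli exceed $\varepsilon$ for all $\omega\in U$ once $\varepsilon$ is small.

For such $\omega$ and $\varepsilon$, put $V_j(t):=V(\omega+te-jh)$. Then $V_m$ and $V_n$ are constant on $[-\delta,\delta]$, and $V_j(\pm\delta)=\sgn w_j(\pm\delta)$ for $m\le j\le n$. Hence
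\begin{align*}
  Z(\delta)-Z(-\delta)
  &=\int_{-\delta}^{\delta}\frac{\mathrm d}{\mathrm dt}\sum_{j=m}^{n-1}V_jV_{j+1}\,\mathrm dt
   =\sum_{m<j<n}\int_{-\delta}^{\delta}(V_{j-1}+V_{j+1})\dot V_j\,\mathrm dt\\
  &=\sum_{m<j<n}\int_{-\delta}^{\delta}I_\varepsilon(\omega+te-jh)\,\mathrm dt.
\end{align*}
Integrating over $\omega\in U$, we obtain
\[
  \operatorname{area}(U)\,|Z(\delta)-Z(-\delta)|\le2\delta\ell\int_\T|I_\varepsilon|.
\]
The left-hand side does not depend on $\varepsilon$, so it is zero by \eqref{L1}. \qed

\section{Proof of Lemma \ref{lem:lin}}\label{sec:lin}

The derivative $\dot x$ solves \eqref{var} with $\rho=0$ and is not identically zero. Lemma~\ref{lem:sign}, applied to $W(s,c)=\dot x(s)$ with $e=h=(1,0)$, shows that $\dot x(s)$ and $\dot x(s-1)$ have no common zero. Thus
\begin{equation}\label{regular}
  \min_s\bigl(\dot x(s)^2+\dot x(s-1)^2\bigr)>0.
\end{equation}
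Now put
\[
  \mu:=\kappa/\tau,\qquad \nu:=\mu-\rho,\qquad e:=(1,\nu),\qquad h:=(1,\mu).
\]
The function $\eta(s):=y(s)-\mu s\dot x(s)$ is $\tau$-periodic by \eqref{varper}, and \eqref{var} becomes
\begin{equation}\label{eta}
  \dot\eta(s)=A(s)\eta(s)+B(s)\bigl(\eta(s-1)-\mu\dot x(s-1)\bigr)-\nu\dot x(s).
\end{equation}
This means that $\eta(s)+c\,\dot x(s)$ solves \eqref{torus} on the cylinder $(\R/\tau\Z)\times\R$. We close the cylinder up by bending the factor $c$ back where it is large.

\emph{Step 1: passage to a torus.}
For large $R$, consider the $4R$-periodic zigzag function that equals $c$ on $[-R,R]$ and $2R-c$ on $[R,3R]$. Let $\psi$ be its convolution with a fixed smooth, even probability density supported in $[-1,1]$. Then $\psi$ agrees with the zigzag at distance at least $1$ from the corners $R+2R\Z$, and $\psi',\psi''$ are bounded independently of $R$. On $\T:=(\R/\tau\Z)\times(\R/4R\Z)$, define
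\[
  W(s,c):=\psi'(c)\,\eta(s)+\psi(c)\,\dot x(s).
\]
By \eqref{eta}, the error $E:=\partial_eW-AW-BW^-$ equals
\begin{align*}
  E(s,c)=\nu\,\eta(s)\,\psi''(c)&+B(s)\,\eta(s-1)\bigl[\psi'(c)-\psi'(c-\mu)\bigr]\\
  &+B(s)\,\dot x(s-1)\bigl[\psi(c)-\psi(c-\mu)-\mu\psi'(c)\bigr].
\end{align*}
So $E$ is continuous and bounded independently of $R$. It vanishes outside the closed set $K\subset\T$ on which $c$ is within distance $1+|\mu|$ of a corner, and hence also on $\partial K$. On $K$ we have
\[
  (W,W^-)=\pm R\,\bigl(\dot x(s),\dot x(s-1)\bigr)+O(1)
\]
uniformly as $R\to\infty$. By \eqref{regular}, the function $Q:=W^2+(W^-)^2$ is thus bounded below on $K$ by a fixed positive multiple of $R^2$. We absorb the error into the coefficients by setting
\[
  \tilde A:=A+\frac{EW}{Q},\qquad \tilde B:=B+\frac{EW^-}{Q}\qquad\text{on }K,
\]
and $\tilde A:=A$, $\tilde B:=B$ elsewhere. These functions are continuous, and
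\[
  \partial_eW=\tilde AW+\tilde BW^-\qquad\text{on }\T.
\]
Since $\tilde B=B+O(1/R)$ and $\min|B|>0$, Lemma~\ref{lem:sign} applies to $W$ for all large $R$.

\emph{Step 2: conclusion.}
For $|c|\le R-1$ we have $W(s,c)=y(s)+(c-\mu s)\dot x(s)$. Therefore
\begin{equation}\label{orbit}
  W(te-jh)=y(t-j)-\rho t\,\dot x(t-j)\qquad\text{whenever }|\nu t-\mu j|\le R-1.
\end{equation}
At $\omega_0:=-h$, and for large $R$, this gives
\[
  W(\omega_0)=y(-1)=0,\qquad W^+(\omega_0)=y(0),\qquad W^-(\omega_0)=y(-2).
\]
Suppose that $y(0)y(-2)\ge0$. Then alternative (ii) of Lemma~\ref{lem:sign} holds for every large $R$, so the right-hand side of \eqref{orbit} vanishes for all $t$ and $j$. In other words,
\[
  y(s)=\rho\,(s+j)\,\dot x(s)\qquad\text{for all }s\in\R,\ j\in\Z.
\]
Comparing $j=0$ with $j=1$ gives $\rho=0$. Hence $y\equiv0$, and $\kappa=0$ by \eqref{varper}. \qed

\end{document}
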